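# A short proof of Ruan's theorem on Lagrangian torus fibrations near a normal crossing limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruan proved that a Lagrangian torus fibration of a normal crossing divisor lifts to a smoothing of the divisor. His proof makes the components orthogonal, studies a singular gradient flow, and then undoes the change of metric by a Lipschitz symplectomorphism. We replace these three stages by parallel transport for one explicit closed 2-form. There is no induction over strata.

## 1. Introduction

Let $(M,\omega)$ be a compact Kähler manifold of complex dimension $n$. Let $D=D_1\cup\dots\cup D_l$ be a reduced normal crossing divisor with smooth components, and put
$$D_I=\bigcap_{i\in I}D_i,\qquad D_I^\circ=D_I\setminus\bigcup_{j\notin I}D_j,\qquad D^{(d)}=\bigcup_{|I|=n-d}D_I^\circ .$$
Let $Y$ be a smooth hypersurface, linearly equivalent to $D$ and transverse to every $D_I$ with $|I|\ge2$. Put $C=Y\cap\operatorname{Sing}D$.

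**Theorem 1.** *There is a continuous map $F:Y\to D$ with the following properties.*

1. *$F^{-1}(x)=\{x\}$ for every $x\in C$.*
2. *For $|I|=k\ge1$, the set $Z_I=F^{-1}(D_I^\circ\setminus C)$ is a smooth submanifold, and $F:Z_I\to D_I^\circ\setminus C$ is a smooth $\mathbb T^{k-1}$-bundle with $F^*\omega=\omega|_{Z_I}$. This bundle is isomorphic to the fibre product of the unit circle bundles of any $k-1$ of the line bundles $\mathcal O(D_i)$, $i\in I$.*

Thus $F$ is smooth and preserves $\omega$ on each of finitely many submanifolds that partition $Y$. It is a *symplectic morphism* in Ruan's terminology.

Let $B$ be a manifold with a stratification, locally conical as usual, whose $d$-dimensional stratum is $B^{(d)}$. Following [R, §8], a continuous map $\pi_0:D\to B$ is a *topologically smooth Lagrangian torus fibration* if it restricts, for each $d$, to a fibre bundle $D^{(d)}\to B^{(d)}$ whose fibres are Lagrangian $d$-tori. As in [R], fibres need not be smooth, and "Lagrangian" refers to their smooth parts.

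**Theorem 2** (Ruan [R, Theorem 8.1]). *For every such $\pi_0$, the map $\pi=\pi_0\circ F:Y\to B$ is a Lagrangian torus fibration with singular locus $\Gamma=\pi_0(C)$. More precisely, let $b\in B^{(d)}$ and $L=\pi_0^{-1}(b)$. Then:*

1. *$\pi^{-1}(b)$ is Lagrangian, $\pi^{-1}(b)\cap C=L\cap C$, and $F:\pi^{-1}(b)\setminus C\to L\setminus C$ is a $\mathbb T^{n-1-d}$-bundle.*
2. *If $b\notin\Gamma$, then $\pi^{-1}(b)$ is an $(n-1)$-torus. It is smooth if $L$ is.*
3. *If $b\in\Gamma$, then $\pi^{-1}(b)$ is $L\times\mathbb T^{n-1-d}$ with the torus over each point of $L\cap C$ collapsed to a point. It is not a topological manifold at these points.*

**The hypotheses.** They are those under which [R] works, with $D=Y_0$ and $Y=Y_t$. There the family consists of level sets of a meromorphic function (§5), and the components of $D$ are smooth (§7). The proof of Theorem 8.1 treats $D\cup Y_t$ as a normal crossing divisor.

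We need this last condition only along $C$, where it cannot be dropped. For the coordinate tetrahedron in $\mathbb P^3$, a map as in Theorem 1 forces the Euler characteristic of $Y$ to be $\#C$. A smooth quartic that misses the vertices and is tangent to an edge has $\#C<24$.

**Previous work.** Ruan's proof has three stages.

- He deforms $\omega$, stratum by stratum, until the components of $D\cup Y$ are orthogonal [R, §7].
- He constructs, again stratum by stratum, a Lipschitz symplectomorphism between the two forms that preserves $D\cup Y$ [R, §6].
- He develops a perturbation theory for degenerate gradient fields with poles [R, §§3–5].

I know of no other proof of the full statement. Several later works treat related problems.

- Seidel [S, §7] for the quartic surface, and Farajzadeh Tehrani, McLean and Zinger [TMZ] in general, construct standard neighbourhoods of the strata. They too first deform the symplectic form.
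- Harada and Kaveh [HK] prove that the gradient flow of a toric degeneration has a continuous limit. Continuity does not identify the fibres over the singular locus.
- Fernández de Bobadilla and Pełka [FP1, FP2] make an exact modification of the Kähler form and construct Lagrangian tori on the A'Campo space. Their limit fibre has additional open pieces over the singular strata, so it is not $(D,\omega)$.
- Chakravarthy and Groman [CG] obtain almost toric fibrations on K3 surfaces, using four-dimensional classification theorems.

**What is new.** The contribution is the proof. We put $D$ and $Y$ in a pencil with parameter $t$, and take $F$ to be the limit of parallel transport for a form equal, for small $t$, to
$$\omega+dd^c\Big(|t|^4+|t|^2\sum_i\Big\|\prod_{j\ne i}\sigma_j\Big\|^2\Big)^{1/4n},$$
where $\sigma_j$ defines $D_j$. The potential vanishes at $t=0$, so the limit carries the original form and nothing has to be undone. Yet it dominates $\omega$ in the necks that collapse, and it is asymptotically torus invariant there. Orthogonality is unnecessary because our main estimate uses only scalar rotations, which preserve every Hermitian form.

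Ruan's first two stages therefore disappear. The third reduces to Gronwall's inequality and a Picard iteration. Since no Lipschitz coordinate change occurs, the torus bundles are $C^\infty$.

The ideas of flowing to the singular fibre, of using almost conserved quantities, and of solving a singular equation by Picard iteration are Ruan's. The idea of improving the connection at $t=0$ by an exact modification appears in [FP1]. Fractional powers of norms are the usual potentials for conical Kähler metrics. No result from these sources is used below.

## 2. The connection

Choose Hermitian metrics on the bundles $\mathcal O(D_i)$. Put $p=\sigma_1\cdots\sigma_l$, and choose a section $q$ of $\mathcal O(D)$ such that $p-q$ defines $Y$. Let
$$\mathcal Y=\{(x,t)\in M\times\mathbb C: p(x)=tq(x)\},$$
with fibres $Y_t$. Then $Y_0=D$, $Y_1=Y$, and $Y_t\cap\operatorname{Sing}D=C$ for $t\neq0$. The values of $t$ for which $Y_t$ is not smooth form a proper analytic subset of $\mathbb C$, hence a discrete set.

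We write $d^c=\frac{\sqrt{-1}}2(\bar\partial-\partial)$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants independent of the point and of the small parameter $t$. On $(1,0)$-vectors, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $\omega$, pulled back from $M$.

Put $\beta=1/(4n)$. For $t\ne0$ define
$$y=\frac1t\Big(\frac p{\sigma_1},\dots,\frac p{\sigma_l}\Big),\qquad N=\|y\|^2,\qquad \psi=|t|^{4\beta}(1+N)^\beta .$$
For fixed $t$, $y$ is a holomorphic section of $\bigoplus_i\mathcal O(D-D_i)$ with zero set $\operatorname{Sing}D$. Also put
$$A=\frac{\partial\psi}{\partial N}=\beta|t|^{4\beta}(1+N)^{\beta-1},\qquad P=AN .$$
Since $N\lesssim|t|^{-2}$,
$$P\le\psi\lesssim|t|^{2\beta}.\tag{1}$$

Let $u\in T^{1,0}M$ and let $\nabla$ be the Chern connection. Then $|uN|^2\le N\|\nabla_uy\|^2$ and $\partial\bar\partial N(u,\bar u)=\|\nabla_uy\|^2+O(N|u|^2)$. Hence
$$\partial\bar\partial\psi(u,\bar u)=A\Big(\partial\bar\partial N(u,\bar u)-(1-\beta)\frac{|uN|^2}{1+N}\Big)\ \ge\ \beta A\|\nabla_uy\|^2-O(P)|u|^2.\tag{2}$$

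Choose $\epsilon<1/2$ so that, for $0<|t|\le2\epsilon$, the fibre $Y_t$ is smooth and the coefficient $O(P)$ in (2) is at most $1/2$. Let $\kappa(t)\in[0,1]$ be a smooth cutoff, equal to $1$ for $|t|\le\epsilon$ and to $0$ for $|t|\ge2\epsilon$. Define
$$\Omega=\omega+dd^c(\kappa\psi).$$
This closed real $(1,1)$-form is Kähler on every smooth $Y_t$ with $t\neq0$, and equals $\omega$ on $Y$.

The $\Omega$-orthogonal complements of the fibres form a connection. Its parallel transport is symplectic, by Cartan's formula. Transport along a path of regular values in $\mathbb C^*$ from $1$ to $\epsilon$, and then along the real axis. This gives symplectomorphisms
$$\phi_t:(Y,\omega)\to(Y_t,\Omega),\qquad 0<t\le\epsilon .$$
We call the curves $t\mapsto\phi_t(x)$ *trajectories*. We shall prove that $F=\lim_{t\to0}\phi_t$ exists and satisfies Theorem 1.

All estimates from now on are for small real $t>0$. Let $v$ be the horizontal lift of the $(1,0)$-vector $t\partial_t$. Thus $\langle u,v\rangle_\Omega=0$ for $u\in T^{1,0}Y_t$. Along a trajectory, a real function $f$ satisfies $t\dot f=2\operatorname{Re}(\bar vf)$.

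Along $C$ the function $N$ vanishes to second order, so the derivative of $\kappa\psi$ in the $M$-directions vanishes there for every $t$. Hence $\partial_t$ is horizontal along $C$, and **every $\phi_t$ fixes $C$ pointwise**.

**Smooth points of $D$.** Near a point of $D\setminus\operatorname{Sing}D$, the function $\rho=\sum_i\|p/\sigma_i\|^2$ is positive. Substitute $t=r^{2n}$ with $r$ real. Since $d^c|t|$ vanishes on the positive real axis, $\Omega$ restricts to
$$\omega+d\big(r\,d^c_M(r^{4n}+\rho)^\beta\big).$$
This form is smooth across $r=0$ and equals $\omega$ on the fibre there. The family $\{p=r^{2n}q\}$ is a submersion over the $r$-axis near the point. So the connection extends smoothly to $r=0$.

In particular $|v|\lesssim r=t^{2\beta}$ near the point. Moreover, each smooth point of $D$ is the limit of exactly one trajectory, and this correspondence is a local symplectomorphism. This gives Theorem 1(2) for $k=1$.

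## 3. Convergence

Fix $x_0\in D_I^\circ$, where $I=\{1,\dots,k\}$ and $k\ge2$. Choose holomorphic coordinates $x=(x_1,\dots,x_n)$ on a small polydisc centred at $x_0$. We take them to include defining functions $z_1,\dots,z_k$ of $D_1,\dots,D_k$, and to satisfy
$$Y_t=\{z_1\cdots z_k=tz_0\}.$$
There are two cases.

- **Case 1:** $x_0\notin C$. Then $q(x_0)\ne0$. Absorbing a unit into $z_1$, we take $z_0\equiv1$.
- **Case 2:** $x_0\in C$. By transversality, $z_0=q$ can be taken as one of the remaining coordinates.

For $1\le i\le k$ put $y_i=z_1\cdots\widehat{z_i}\cdots z_k/t$, so that $z_iy_i=z_0$ on $Y_t$. In suitable holomorphic frames, the first $k$ components of $y$ are the $y_i$, and each of the others is $z_1y_1$. Therefore
$$N=\sum_{i=1}^kh_i|y_i|^2,\qquad P=\sum_{i=1}^kP_i,\qquad P_i:=Ah_i|y_i|^2,$$
with smooth positive functions $h_i(x)$. Note that
$$P\asymp t^{4\beta}N^\beta\ \text{ if }N\ge1,\qquad P\asymp t^{4\beta}N\ \text{ if }N\le1.\tag{3}$$
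In Case 1 we have $N=\sum h_i|z_i|^{-2}>1$, since the polydisc is small.

**Lemma 3.** *At a point of $Y_t\setminus C$, let $j$ maximize $P_j$. Then $|z_j|\lesssim t^{4\beta}$. If $N\ge1$, then $|z_j|\lesssim t^{2\beta}\sqrt P$. If $N\le1$, then $|z_0|\lesssim t^{2\beta}\sqrt P$.*

*Proof.* We have $|y_j|^2\asymp N>0$, so $|z_j|=|z_iy_i/y_j|\lesssim|z_i|$ for $1\le i\le k$. Thus $|z_j|^k\lesssim t$, and $t^{1/k}\le t^{4\beta}$. The other claims follow from (3) and $z_0=z_jy_j$. ∎

Call a holomorphic vector field *diagonal* if it has the form $\xi=c\,t\partial_t+\sum c_ax_a\partial_{x_a}$ with real constants. Then $\xi y_i=\lambda_iy_i$ for real *weights* $\lambda_i$. Differentiation gives
$$\xi\psi=2\beta c\,\psi+\sum_i(\lambda_i+\xi\log h_i)P_i,\qquad|\xi P_i|\lesssim P.\tag{4}$$
Because $\xi$ is holomorphic, every $(1,0)$-vector $u$ satisfies
$$\langle\xi,u\rangle_\Omega=\langle\xi,u\rangle+\bar u(\xi\psi).\tag{5}$$

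**Lemma 4.** *On $Y_t\setminus C$ in the polydisc, $|v|\lesssim\sqrt P$ and $|vP_i|\lesssim P$.*

*Proof.* Let $u\in T^{1,0}Y_t$. Since $|uy_i|\lesssim\|\nabla_uy\|+\sqrt N|u|$, inequalities (1) and (2) give $|u|+\sqrt A\,|uy_i|\lesssim|u|_\Omega$. Hence $A\,|u(h_i|y_i|^2)|\lesssim\sqrt P\,|u|_\Omega$. Using $u\psi=A\,uN$ and $N|uA|\le A|uN|$, we obtain
$$|u\psi|+|uP_i|\lesssim\sqrt P\,|u|_\Omega.\tag{6}$$

At the given point, with $j$ as in Lemma 3, put
$$E=t\partial_t+z_j\partial_{z_j}\ \text{ if }N\ge1,\qquad E=t\partial_t-z_0\partial_{z_0}\ \text{ if }N<1 .$$
This diagonal field is tangent to $\mathcal Y$, and $|E|\lesssim\sqrt P$ at the point by Lemma 3. Write $v=E+u$ with $u\in T^{1,0}Y_t$. Since $\langle v,u\rangle_\Omega=0$, formulas (4)–(6) give
$$|u|_\Omega^2=|\langle E,u\rangle_\Omega|\lesssim\sqrt P\,|u|_\Omega .$$
So $|u|_\Omega\lesssim\sqrt P$. This bounds $|v|$, and (4) and (6) bound $vP_i=EP_i+uP_i$. ∎

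Cover $D$ by finitely many of these polydiscs and of the neighbourhoods from §2. They contain $Y_t$ for small $t$, so (1) and Lemma 4 give $|v|\lesssim t^\beta$ on all of $Y_t$. Trajectories therefore have speed $O(t^{\beta-1})$ in $M$, which is integrable. Thus $\phi_t$ converges uniformly to a continuous map $F:Y\to D$, and
$$\operatorname{dist}(\phi_t(x),F(x))\lesssim t^\beta.\tag{7}$$

## 4. Trajectories that reach the singular locus

Consider a trajectory $x(t)$ outside $C$ that converges to $x_0$. Write $\omega=\sqrt{-1}\sum g_{a\bar b}\,dx_a\wedge d\bar x_b$, and put
$$H=\sum g_{a\bar b}(0)\,x_a\bar x_b\asymp|x|^2,\qquad R=\sum x_a\partial_{x_a}.$$

**Lemma 5.** *Suppose that a diagonal field $\xi=R+cz_j\partial_{z_j}$ is tangent to the fibres $Y_t$ and has weights $\lambda_i$. Then $m_\xi=H+\sum\lambda_iP_i$ satisfies, along the trajectory,*
$$|t\dot m_\xi|\lesssim|z_j|\sqrt P+t^\beta(H+P).$$

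*Proof.* By (5), $0=\langle\xi,v\rangle+\bar v(\xi\psi)$. The first term is
$$\langle\xi,v\rangle=\bar vH+O\big((|x|^2+|z_j|)\,|v|\big).$$
By (4), Lemma 4 and $\xi\log h_i=O(|x|)$, the second is
$$\bar v(\xi\psi)=\bar v\Big(\sum\lambda_iP_i\Big)+O\big(P|x|+P|v|\big).$$
Now use $|v|\lesssim\sqrt P\lesssim t^\beta$, and $|x|\lesssim t^\beta$ from (7). ∎

**Proposition 6.** *The limit $x_0$ is not in $C$, and $|z_i|\asymp t^{1/k}$ along the trajectory for $1\le i\le k$.*

*Proof.* For $1\le j\le k$ we use the following fields, which are tangent to the fibres. The last column defines an exponent $\gamma$.

| | $\xi_j$ | $m_j=m_{\xi_j}$ | $\gamma$ |
|---|---|---|---|
| Case 1 | $R-kz_j\partial_{z_j}$ | $H+kP_j-P$ | $4\beta-2\beta/k$ |
| Case 2 | $R-(k-1)z_j\partial_{z_j}$ | $H+(k-1)P_j$ | $4\beta$ |

Put $m=\max_jm_j$. It is nonnegative, locally Lipschitz in $t$, and tends to $0$ with $t$. We claim that
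$$H+P\lesssim m+t^\gamma.\tag{8}$$
This is clear in Case 2. In Case 1 we have $m\ge H+\max P_i-\min P_i$. Also $P_i\lesssim t^{4\beta}|y_i|^{2\beta}$ and $\prod|y_i|=1/t$, so $\min P_i\lesssim t^\gamma$. This proves (8).

For almost every $t$ we have $\dot m=\dot m_j$, where $j$ maximizes $P_j$. For this $j$, Lemma 3 gives
$$|z_j|\sqrt P\lesssim t^{4\beta}\sqrt P\le t^{2\beta}(t^{4\beta}+P).$$
Lemma 5 and (8) now give $|t\dot m|\lesssim t^\beta(m+t^\gamma)$. Since $t^{\beta-1}$ is integrable at $0$, Gronwall's inequality yields
$$m\lesssim t^{\gamma+\beta}.$$

In Case 1, (8) gives $P\lesssim t^\gamma$, so $N\lesssim t^{-2/k}$ by (3). Thus every $|z_i|\gtrsim t^{1/k}$. Their product is $t$, so $|z_i|\asymp t^{1/k}$.

In Case 2, $P\lesssim m\lesssim t^{5\beta}$, so $N\le1$ for small $t$ by (3). Apply Lemma 5 to $\xi_0=R+(k-1)z_0\partial_{z_0}$, which is tangent to the fibres and has $m_0=H+(k-1)P$. By Lemma 3, $|z_0|\sqrt P\lesssim t^{2\beta}P$. Hence $|t\dot m_0|\lesssim t^\beta m_0$. As $m_0\to0$, Gronwall's inequality forces $m_0\equiv0$. Then $x(t)=x_0\in C$, a contradiction. ∎

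Since the $\phi_t$ fix $C$, this proves Theorem 1(1).

## 5. The torus bundles

It remains to prove Theorem 1(2) for $k\ge2$. Work in Case 1, with coordinates $(z,w)$, where $w$ restricts to coordinates on $D_I$. Write
$$z_i=s\,e^{a_i+\sqrt{-1}\theta_i},\qquad t=s^k,\qquad\sum a_i=0,\qquad\sum\theta_i\equiv0 \pmod{2\pi}.$$
We use $a=(a_1,\dots,a_{k-1})\in\mathbb R^{k-1}$ and $\theta=(\theta_1,\dots,\theta_{k-1})\in\mathbb T^{k-1}$ as coordinates. Then
$$\psi=|t|^\gamma\Big(|s|^2+\sum h_i(z,w)e^{-2a_i}\Big)^\beta .$$
The second factor is smooth across $s=0$, where it equals
$$\chi(a,w)=\Big(\sum h_i(0,w)e^{-2a_i}\Big)^\beta .$$

The Hessian of $\log\sum h_ie^{-2a_i}$ is positive definite on $\sum a_i=0$. So $\chi$ has positive definite Hessian in $a$, and it grows exponentially with $|a|$. Hence $a\mapsto\mu:=\frac12\,\partial\chi/\partial a$ is a diffeomorphism of $\mathbb R^{k-1}$ for each $w$. We replace $a$ by $\mu$. Then
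$$d^c\chi=\mu\cdot d\theta+\alpha,$$
where $\alpha$ involves only $dw$ and $d\bar w$.

Restrict to real $s=r^{2n}$. Then $t^\gamma=r^\nu$ with $\nu=2k-1<2n$. Since $d^c|t|$ vanishes on the real axis and $z$ is divisible by $s$,
$$\Omega=\omega_I+d\big(r^\nu(\mu\cdot d\theta+\alpha)\big)+r^{2n}\Xi.\tag{9}$$
Here $\omega_I$ is $\omega|_{D_I}$, written in the coordinates $w$. The remainder $\Xi$ is a 2-form in $dr/r,d\mu,d\theta,dw,d\bar w$ whose coefficients are smooth up to $r=0$.

**The equation of a trajectory.** The horizontal lift $X=r\partial_r+X'$ of $r\partial_r$ is determined by the square linear system
$$\Omega(X,\partial_w)=\Omega(X,\partial_{\bar w})=0,\qquad r^{-\nu}\Omega(X,\partial_\mu)=r^{-\nu}\Omega(X,\partial_\theta)=0 .$$
By (9), its coefficients are smooth up to $r=0$. At $r=0$, the first group of equations says that $X'$ has no $w$-component. Since $\alpha$ vanishes on the slices $w=\text{const}$, the second group then reads
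$$\nu\,\mu\cdot d\theta+\iota_{X'}(d\mu\wedge d\theta)=0 .$$
Its unique solution is $X'=-\nu\mu\cdot\partial_\mu$. So the system is invertible near $r=0$, and $X'+\nu\mu\cdot\partial_\mu$ is $r$ times a smooth field. With $\eta=(\theta,w)$, the trajectories therefore solve
$$\frac{d\mu}{dr}=-\frac\nu r\,\mu+f(r,\mu,\eta),\qquad\frac{d\eta}{dr}=g(r,\mu,\eta),$$
where $f$ and $g$ are smooth up to $r=0$.

By Proposition 6, $\mu$ is bounded on every trajectory that converges to a point $(0,w_0)$. So $r^\nu\mu\to0$, and integration gives
$$\mu(r)=\int_0^r\Big(\frac\tau r\Big)^\nu f(\tau,\mu(\tau),\eta(\tau))\,d\tau,\qquad\eta(r)=\eta_0+\int_0^rg(\tau,\mu(\tau),\eta(\tau))\,d\tau\tag{10}$$
for some $\eta_0=(\theta_0,w_0)$. Conversely, a continuous solution of (10) is a trajectory converging to $(0,w_0)$.

**Solving it.** Let $U$ be a small neighbourhood of $x_0$ in $D_I$, and let $\eta_0\in\mathbb T^{k-1}\times U$. The kernel $(\tau/r)^\nu$ is at most $1$. So, for small $r_0$, the right side of (10) is a contraction on a fixed ball about $(0,\eta_0)$ in $C^0[0,r_0]$, with Lipschitz constant $O(r_0)$. As in Picard's theorem, (10) has a unique solution, it depends smoothly on $\eta_0$, and
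$$\frac{\partial(\mu,\eta)(r)}{\partial\eta_0}=(0,\mathrm{Id})+O(r).\tag{11}$$

Let $e(\eta_0)\in Y$ be the starting point of this trajectory. Then
$$e:\mathbb T^{k-1}\times U\to F^{-1}(U)$$
is a smooth bijection, and $F\circ e$ is the projection $\mathrm{pr}$ to $U$. By (11), $e$ is an immersion. It is proper as a map to $F^{-1}(U)$, because $F$ is continuous and $\mathrm{pr}$ is proper. Hence $e$ is an embedding. By (9) and (11),
$$e^*\omega=(\phi_t\circ e)^*\Omega\longrightarrow\mathrm{pr}^*\omega_I\qquad(t\to0).$$
So $Z_I$ is a smooth torus bundle over $D_I^\circ\setminus C$, and $F^*\omega=\omega|_{Z_I}$.

Finally, for $i\in I$ the unit vector $\sigma_i/\|\sigma_i\|$ converges along the trajectory. Its limit is $e^{\sqrt{-1}\theta_{0,i}}$ times a smooth local unit frame of $\mathcal O(D_i)$. These limits do not depend on the coordinates, and any $k-1$ of them identify $Z_I$ with the corresponding fibre product of circle bundles. This completes the proof of Theorem 1. ∎

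## 6. Proof of Theorem 2

The connected set $L=\pi_0^{-1}(b)$ lies in one $D_I^\circ$, with $k=|I|=n-d$. Over the smooth part of $L\setminus C$, Theorem 1 shows that $F^{-1}(L)$ is a smooth submanifold of dimension $d+k-1=n-1$ on which $\omega=F^*\omega$ vanishes. The rest of assertion (1) is immediate from Theorem 1.

A torus bundle over a torus need not be a torus, so (2) and (3) need one more observation. (Compare the curvature condition in [EM, §2.4].)

**Lemma 7.** *If $k\ge2$ and $i\in I$, then $\mathcal O(D_i)|_L$ is trivial.*

*Proof.* Since $L$ is a compact topological manifold, it has a neighbourhood $V$ in $D$ with a retraction $\varrho:V\to L$. Shrink $V$ so that it misses every $D_j$ with $j\notin I$, and so that $\mathcal O(D_i)|_V\cong\varrho^*(\mathcal O(D_i)|_L)$. Choose a conical neighbourhood $U$ of $b$ with $\pi_0^{-1}(U)\subset V$. The components of $U\cap B^{(d+1)}$ are open cells.

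Let $W$ be the component of the complex manifold $\pi_0^{-1}(U)\cap D_{I\setminus\{i\}}$ that contains $L$, and put $W^*=W\setminus D_i$. Since $W\cap D_i$ has real codimension two, $W^*$ is connected and its fundamental group surjects onto that of $W$. So $\varrho:W^*\to L$ is surjective on fundamental groups.

Now $W^*$ is a component of $\pi_0^{-1}(U\cap B^{(d+1)})$. It is thus a torus bundle over a cell, and is homotopy equivalent to $\mathbb T^{d+1}$. Every surjection $\mathbb Z^{d+1}\to\mathbb Z^d$ splits, so $\varrho|_{W^*}$ has a homotopy right inverse $h:L\to W^*$. Then $\mathcal O(D_i)|_L\cong h^*\mathcal O(D_i)$. This bundle is trivial, because $\sigma_i$ has no zero on $W^*$. ∎

By Lemma 7 and Theorem 1(2),
$$\pi^{-1}(b)\setminus C\cong(L\setminus C)\times\mathbb T^{k-1},$$
and the isomorphism can be chosen smooth if $L$ is smooth. This proves (2).

For (3), extend this trivialization to a surjection $L\times\mathbb T^{k-1}\to\pi^{-1}(b)$ by sending $(x,\theta)$ to $x$ when $x\in L\cap C$. The extension is continuous, because $Y$ is compact and $F^{-1}(x)=\{x\}$. Its source is compact, so it is a quotient map, and it makes exactly the stated identifications.

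Fix $x\in L\cap C$. Restricting this map to $L\times\{0\}$ shows that the pair $(L,L\setminus\{x\})$ is a retract of $(\pi^{-1}(b),\pi^{-1}(b)\setminus\{x\})$. So the local homology of $\pi^{-1}(b)$ at $x$ is nonzero in degree $d<n-1$, and $\pi^{-1}(b)$ is not an $(n-1)$-manifold there. ∎

**Example.** Let $Y$ be a smooth quintic $\sum z_i^5=c\prod z_i$ in $\mathbb P^4$, with the Fubini–Study form. Let $D=\{\prod z_i=0\}$, and let $\pi_0$ be the moment map onto the boundary of the simplex. A 2-torus orbit that meets $C$ does so in $50$ or $25$ points, according as its three nonzero numbers $|z_i|^5$ form a nondegenerate or a degenerate triangle. A circle orbit that meets $C$ does so in $5$ points. So the singular fibres are 3-tori with $50$ circles, $25$ circles, or five 2-tori collapsed. This recovers [R, Theorem 8.2].

**Remark.** The map $F$ does not depend on $\pi_0$, and Theorem 2 allows piecewise smooth inputs such as the one built in [R, §9]. That separate construction is not reproved here. Ruan's map also fixes the rest of $Y\cap D$. This is not part of his Theorem 8.1, and we do not claim it for $F$.
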